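\documentclass[a4paper,12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LT}{\mathrm{LT}}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\title{A finite-level proof of non-cuspidality outside the middle degree for the Lubin-Tate tower}
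\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short local proof that supercuspidal representations of the general linear group occur in the
vanishing cycle cohomology of the Lubin-Tate tower only in the middle degree.
The proof shows that one character of a finite abelian $p$-group is absent from the cohomology at a single level.
It needs no stratification, and it excludes all generic representations.
\end{abstract}

\section{Introduction}
Fix a non-archimedean local field $F$, with ring of integers $\cO$ and residue characteristic $p$,
a prime $\ell\neq p$, and an integer $d\ge 1$.
The deformations of a formal $\cO$-module of height $d$ with Drinfeld level $m$ structure are parametrized by
a regular local scheme $X_m$ of dimension $d$. These schemes form the Lubin-Tate tower.
Their $\ell$-adic vanishing cycles in degree $k$ give rise to a representation $H^k_{\LT}$ of $\GL_d(F)$
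(Definition \ref{defn:H}). For $k=d-1$, its supercuspidal part realizes the local Langlands and
Jacquet-Langlands correspondences (\cite{Boyer1,HT}).
Our purpose is to simplify the proof of the following complementary statement.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
If $k\neq d-1$, then $H^k_{\LT}$ is admissible and none of its subquotients is generic.
In particular, none of them is supercuspidal.
\end{thm}

The supercuspidal case goes back to Boyer \cite{Boyer1} in positive characteristic and to a remark of
Faltings \cite{Faltings} in characteristic zero. The generic case is not new either, since it can be read off from
Boyer's computation of all the groups $H^k_{\LT}$ (see \cite{Boyer2}). These arguments are global.
By local methods, Yoshida \cite{Yoshida} treated supercuspidals of depth zero, Strauch \cite{Strauch} all
supercuspidals under a finiteness hypothesis, and Mieda \cite{Mieda} all supercuspidals unconditionally.

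Mieda's proof is the simplest that we know of. It stratifies the special fibers compatibly with the Hecke action
and writes the cohomology supported on each stratum as an induced representation. It then proves that the inducing
representation is admissible, deduces from a lemma of Boyer that the unipotent radical acts trivially,
and concludes by induction over the strata.

We do not form any of these representations. A generic representation is detected by a character $\chi$ of a finite
group of upper unipotent matrices, and $\chi$ defines a local system on the generic fiber of $X_1$.
At each non-closed point of \emph{one} component of the special fiber, we write down a transvection $g$ which acts
trivially on the nearby cycles and satisfies $\chi(g)\neq 1$. So the nearby cycles of the local system vanish there.
Since the complement of the component is affine, this forces the cohomology to vanish below the middle degree.
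Like \cite{Mieda}, we rely on Gabber's general theorems on excellent schemes; here they are local duality and
the affine Lefschetz theorem.

The individual steps have precedents. Proposition \ref{prop:vanishing} is a local analogue of a vanishing theorem
of Libgober and of Cohen, Dimca and Orlik for hyperplane arrangements (\cite[Theorem 1]{CDO}), and has a parallel proof.
Boyer \cite{Boyer3} combined restriction to a single component with affine complement and the theory of the mirabolic
group, in order to simplify his global computation. Lemma \ref{lem:rep} is due in substance to
Gelfand and Kazhdan \cite{GK} and Rodier \cite{Rodier}. Lemma \ref{lem:trivial} is a local form of a fact familiar from
\cite{Boyer1,HT}. We follow \cite{Mieda} in working with schemes and regular base change.
What we contribute is the reduction of the theorem to Proposition \ref{prop:key}, and the proof of that proposition.

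Section 2 contains the vanishing criterion. Section 3 recalls the tower and states the theorem, which is proved in
Section 4.

\medbreak
\noindent\textbf{Convention}\quad Cohomology is \'etale cohomology. Representations are smooth and defined over
$\Qlb$, and supercuspidal representations are irreducible.

\section{Preliminaries on \'etale cohomology}
Let $\varpi$ be a uniformizer of $\cO$ and $\F_q$ its residue field. Write $V$ for the completed maximal unramified
extension of $\cO$ and $\F$ for the residue field of $V$. Let $\eta$ be the generic point of $\Spec V$ and
$\bar\eta$ the spectrum of a separable closure of its residue field. Put $\Lambda=\Z/\ell^n\Z$ with $n\ge 1$.
In a local $V$-algebra, $\varpi$ is assumed to lie in the maximal ideal.

Let $X$ be a $V$-scheme, $\bar y$ a geometric point of its special fiber and $\cL$ a sheaf on $X_\eta$.
The stalk of the nearby cycle complex is $(R\psi_X\cL)_{\bar y}=R\Gamma(X_{(\bar y)}\times_V\bar\eta,\cL)$,
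where $X_{(\bar y)}$ is the strict localization. For a strictly henselian local $V$-algebra $R$, we write
$\Psi^k(R)=H^k(\Spec R\times_V\bar\eta,\Lambda)$.

We use three general theorems. In (B) and (C), $X$ is the spectrum of a complete regular local $V$-algebra
of dimension $d$ with residue field $\F$, and $x$ is its closed point.

\begin{itemize}
\item[(A)] \emph{Regular base change} (\cite[Corollary 7.1.6]{Fujiwara}).
A regular local homomorphism $B\to R$ of strictly henselian noetherian local $V$-algebras induces isomorphisms
$\Psi^k(B)\cong\Psi^k(R)$. The completion map of an excellent local ring is regular. So is a flat local homomorphism
$B\to R$ of complete noetherian local rings with regular closed fiber, if $B$ has perfect residue field (\cite{Andre}).

\item[(B)] \emph{Local duality} (\cite[Expos\'es XIII, XVI, XVII]{ILO}).
On $X$ and its open subschemes, $\mathbb{D}=R\mathcal{H}om(-,\Lambda)$ is an involution of $D^b_c(-,\Lambda)$.
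For an open immersion $u$, the functors $u_!$ and $Ru_*$ preserve $D^b_c$ and are exchanged by $\mathbb{D}$.
For $\cK\in D^b_c(X,\Lambda)$, the module $H^i_x(X,\cK)$ is dual to $H^{2d-i}(X,\mathbb{D}\cK)(d)$.

\item[(C)] \emph{Affine Lefschetz} (\cite[Expos\'e XV]{ILO}).
Every affine open subscheme of $X$ has $\ell$-cohomological dimension at most $d$.
\end{itemize}

\begin{prop}\label{prop:vanishing}
Let $X$ be as in \textup{(B)}, and let $Y\subset X$ be the zero locus of a non-unit $t$ which divides $\varpi$.
Let $\cL$ be a locally constant constructible $\Lambda$-sheaf on $X_\eta$ such that $R\psi_X\cL$ vanishes on
$Y\setminus\{x\}$. Then $H^k(X_{\bar\eta},\cL)=0$ for $k<d-1$.
\end{prop}

\begin{proof}
For a finite subextension $\eta'$ of $\bar\eta/\eta$, let $\cL'$ be the direct image of $\cL|_{X_{\eta'}}$ on $X_\eta$.
It is again locally constant and constructible. As $H^k(X_{\bar\eta},\cL)=\varinjlim_{\eta'}H^k(X_\eta,\cL')$,
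it suffices to show that $H^k(X_\eta,\cL')=0$.

Since $t$ divides $\varpi$, the inclusion $j\colon X_\eta\to X$ factors as
$X_\eta\xrightarrow{\,v\,}X\setminus Y\xrightarrow{\,u\,}X$. Consider the distinguished triangle
\[
 u_!Rv_*\cL'\longrightarrow Rj_*\cL'\longrightarrow (Rj_*\cL')|_Y\xrightarrow{+1}.
\]
The stalk of the third term at a geometric point $\bar y$ of $Y$ is
$R\Gamma(\Gal(\bar\eta/\eta'),(R\psi_X\cL)_{\bar y})$. Hence this term is supported at $x$, where its stalk is
$R\Gamma(X_\eta,\cL')$. Moreover $R\Gamma_x(X,Rj_*\cL')=0$, because $x\notin X_\eta$. Therefore
\[
 H^k(X_\eta,\cL')\cong H^{k+1}_x(X,u_!Rv_*\cL').
\]
By (B), the right hand side is dual to $H^{2d-1-k}(X\setminus Y,v_!\mathbb{D}\cL')(d)$.
Here $\mathbb{D}\cL'$ is a sheaf, as $\Lambda$ is self-injective, and $X\setminus Y$ is affine.
By (C), the group vanishes when $2d-1-k>d$, that is, when $k<d-1$.
\end{proof}

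\section{Recollections on the Lubin-Tate tower}
Put $K_0=\GL_d(\cO)$, and $K_m=1+\varpi^m\mathrm{Mat}_d(\cO)$ for $m\ge 1$.
For each $h\ge 1$, fix a one-dimensional formal $\cO$-module $\mathbb{G}_h$ of height $h$ over $\F$.
Over a separably closed field $\kappa\supset\F$, every one-dimensional formal $\cO$-module of height $h$ is
isomorphic to $\mathbb{G}_h\otimes\kappa$ (\cite[Proposition 1.7]{Drinfeld}).

Let $R$ be a complete noetherian local $V$-algebra with residue field $\kappa$.
A \emph{deformation of $\mathbb{G}_h$ of level $m$} over $R$ is a triple $(G,\iota,\phi)$. Here $G$ is a formal
$\cO$-module over $R$, $\iota\colon\mathbb{G}_h\otimes\kappa\to G\otimes\kappa$ is an isomorphism, and
$\phi\colon(\varpi^{-m}\cO/\cO)^h\to G(\m_R)$ is an $\cO$-linear map such that, in a coordinate $T$ of $G$,
\begin{equation}\label{eq:level}
 \prod_{a\,:\,\varpi^ia=0}\bigl(T-\phi(a)\bigr)\in[\varpi^i](T)\cdot R[[T]]^\times\qquad(0\le i\le m).
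\end{equation}

\begin{thm}[Lubin-Tate, Drinfeld]\label{thm:Drinfeld}
The functor of isomorphism classes of such triples is represented by a complete regular local $V$-algebra $A_{h,m}$
of dimension $h$ with residue field $\F$. For $m\ge 1$, the universal $\phi$ maps every basis of
$(\varpi^{-m}\cO/\cO)^h$ to a regular system of parameters.
\end{thm}

For $\kappa=\F$ this is \cite[Propositions 4.2, 4.3]{Drinfeld}. The same rings serve for all $\kappa$.
For $m=0$, see \cite[Theorem 3.1]{LubinTate} and \cite[Proposition 12.10]{GH}; the level structures are then defined
by equations over $A_{h,0}$ which do not depend on $\kappa$.

Put $A_m=A_{d,m}$, $X_m=\Spec A_m$ and $M_m=(\varpi^{-m}\cO/\cO)^d$, and let $x_m$ be the closed point of $X_m$.
From now on, $G$ is the universal formal module over $A_0$, with a fixed coordinate, and $\phi\colon M_m\to\m_{A_m}$
is the universal level structure. An element $g\in K_0$ acts on the $A_0$-algebra $A_m$ by $\phi(a)\mapsto\phi(ga)$.
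For $m\le m'$, the map $X_{m'}\to X_m$ is finite, and on generic fibers it is an \'etale Galois covering with group
$K_m/K_{m'}$ (\cite[Theorem 2.1.2]{Strauch}).

We recall the remaining group actions from \cite[Section 2.2]{Strauch}. Taking for $\iota$ a quasi-isogeny of
height $r\in\Z$, one obtains a tower $X^{(r)}$, with $X^{(0)}=(X_m)_m$. Let $D^\times$ be the group of
self-quasi-isogenies of $\mathbb{G}_d$; here $D$ is a central division algebra of invariant $1/d$ over $F$.
The group $\GL_d(F)\times D^\times$ acts on the union of these towers, and $(g,b)$ changes $r$ by
$\val(\Nrd b)-\val(\det g)$. In particular, the elements of $\GL_d(F)$ with unit determinant act on $X^{(0)}$.
Letting the scalar $\varpi$ act trivially, we get an action on $X^{(0)}$ of
\[
 \GL_d(F)^0=\{g\in\GL_d(F)\mid \val(\det g)\in d\Z\},
\]
which is a normal subgroup of index $d$.

\begin{defn}\label{defn:H}
Let $H^k_m=(R^k\psi_{X_m}\Qlb)_{x_m}=\bigl(\varprojlim_nH^k(X_{m,\bar\eta},\Z/\ell^n\Z)\bigr)\otimes_{\Z_\ell}\Qlb$.
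We set $H^{k,0}_{\LT}=\varinjlim_mH^k_m$ and $H^k_{\LT}=\Ind_{\GL_d(F)^0}^{\GL_d(F)}H^{k,0}_{\LT}$.
\end{defn}

The following properties are standard.

\begin{prop}\label{prop:standard}
\begin{enumerate}
\item The space $H^k_m$ is finite-dimensional, and it is zero for $k\ge d$.
\item For $m\ge 1$, we have $(H^k_{\LT})^{K_m}\cong(H^k_m)^{\oplus d}$ as representations of $K_0$.
\end{enumerate}
\end{prop}

\begin{proof}
i) By \cite[Theorem 2.3.1]{Strauch}, whose proof is local, $A_m$ is the completed local ring at a closed point of a
$V$-scheme of finite type with $(d-1)$-dimensional generic fiber. By (A), $H^k_m$ is a stalk of the $k$th nearby cycle
sheaf of that scheme. This sheaf is constructible (\cite[Th.\ finitude, 3.2]{SGA4h}) and vanishes for $k\ge d$
(\cite[Expos\'e I, 4.2]{SGA7}).

ii) Given $g\in\GL_d(F)$, choose $b\in D^\times$ with $\val(\Nrd b)=\val(\det g)$. Then $(g,b)$ preserves $X^{(0)}$
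and identifies $H^{k,0}_{\LT}$ with its conjugate by $g$. So the restriction of $H^k_{\LT}$ to $\GL_d(F)^0$ is
$(H^{k,0}_{\LT})^{\oplus d}$. Finally, $(H^k_{m'})^{K_m}=H^k_m$ for $m'\ge m$, because $X_{m',\eta}\to X_{m,\eta}$ is a
Galois covering of degree prime to $\ell$.
\end{proof}

Let $U\subset\GL_d(F)$ be the group of upper triangular unipotent matrices. Fix a character
$\theta\colon F\to\Qlb^\times$ which is trivial on $\varpi\cO$ but not on $\cO$. For $m\ge 0$, define a character of $U$ by
\[
 \chi_m(u)=\theta\bigl(\varpi^{-m}(u_{1,2}+u_{2,3}+\dots+u_{d-1,d})\bigr).
\]
A representation $\pi$ of $\GL_d(F)$ is \emph{generic} if it has a non-zero linear form $\lambda$ such that
$\lambda(uw)=\chi_0(u)\lambda(w)$ for all $u\in U$ and $w\in\pi$. An irreducible representation is \emph{supercuspidal}
if it is not a subquotient of a proper parabolic induction. Its proper Jacquet modules then vanish,
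by Frobenius reciprocity. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $k\neq d-1$. Then $H^k_{\LT}$ is an admissible representation of $\GL_d(F)$, and it has neither a generic nor a
supercuspidal subquotient.
\end{thm}

\section{Proof of the main theorem}
For $m\ge 1$, put $U_m=U\cap K_m$. The character $\chi_m$ is trivial on $U_{m+1}$, so it defines a $\mu_p$-valued
character of the finite abelian $p$-group $\Gamma_m=U_m/U_{m+1}=U_mK_{m+1}/K_{m+1}$.

\begin{defn}
For a representation $\pi$ of $K_0$ and $m\ge 1$, let $\pi[\chi_m]$ be the $\chi_m$-eigenspace of $\Gamma_m$ in
$\pi^{K_{m+1}}$. This is an exact functor of $\pi$.
\end{defn}

\begin{lem}\label{lem:rep}
Let $\pi$ be a representation of $\GL_d(F)$.
\begin{enumerate}
\item If $\pi$ is supercuspidal, then it is generic.
\item If $\pi$ is generic, then $\pi[\chi_m]\neq 0$ for some $m\ge 1$.
\end{enumerate}
\end{lem}

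\begin{proof}
i) We recall the classical argument (\cite{GK}). Let $C_i\cong F^{i-1}$ be the subgroup of $U$ whose off-diagonal entries
lie in the $i$th column. Let $\pi_i$ be the largest quotient of $\pi$ on which $C_{i+1}\cdots C_d$ acts by $\chi_0$.
Then $\pi_d=\pi$, and we need $\pi_1\neq 0$. Suppose that $i\ge 2$ and $\pi_i\neq 0$. As $C_i$ is an increasing union of
compact open abelian groups, it acts by a character on some non-zero quotient of $\pi_i$. This character is
non-trivial, since the Jacquet module of type $(i-1,d-i+1)$ vanishes. The group $\GL_{i-1}(F)$ acts on $\pi_i$ and
permutes the non-trivial characters of $C_i$ transitively. Hence $\pi_{i-1}\neq 0$.

ii) Choose $w\in\pi$ with $\lambda(w)\neq 0$, and $m\ge 1$ such that $K_{m+1}$ fixes $w$.
Put $\delta=\diag(\varpi^{m(d-1)},\dots,\varpi^m,1)$, so that $(\delta^{-1}g\delta)_{i,j}=\varpi^{m(i-j)}g_{i,j}$.
Then $\chi_0(\delta^{-1}u\delta)=\chi_m(u)$ for $u\in U$, and $\delta w$ is fixed by the group $Q$ of lower triangular
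matrices in $K_{m+1}$. Gaussian elimination gives $U_mK_{m+1}=U_mQ$. So the projection of $\delta w$ to $\pi[\chi_m]$ is
\[
 w'=\int_{U_m}\chi_m(u)^{-1}u\delta w\,du,
\]
where $U_m$ has volume $1$. It is non-zero, because $\lambda(\delta^{-1}w')=\lambda(w)$.
\end{proof}

For a point $z$ of $X_m$, given by a prime ideal $\p$, put $J_z=\{a\in M_m\mid\phi(a)\in\p\}$.
This is the kernel of $\phi\bmod\p$, hence a submodule of $M_m$.

\begin{lem}\label{lem:trivial}
Let $m\ge 1$, and let $\bar z$ be a geometric point over a point $z$ of the special fiber of $X_m$.
If $g\in K_0$ acts trivially on $J_z$ and on $M_m/J_z$, then $g$ fixes $\bar z$ and acts trivially on
$(R^k\psi_{X_m}\Lambda)_{\bar z}$ for all $k$.
\end{lem}

\begin{proof}
Since $g$ is trivial on $M_m/J_z$, we have $\phi\circ g\equiv\phi\pmod\p$. By the universal property, the projection
$A_m\to A_m/\p$ is $g$-invariant. So $g$ fixes $\bar z$. It therefore acts on the completion $R$ of the strict
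henselization of $A_m$ at $\bar z$, and it acts trivially on the residue field $\kappa$ of $R$.
By (A), the stalk in question is $\Psi^k(R)$.

Let $G_R$ be the formal module obtained by mapping the coefficients of $G$ to $R$. The ring $A_m$ is $\p$-adically
complete and $\p$ maps into $\m_R$, so $\phi$ induces an $\cO$-linear map $\phi_z\colon J_z\to G_R(\m_R)$.
For $a\notin J_z$, the factor $T-\phi(a)$ is a unit of $R[[T]]$. Hence \eqref{eq:level} still holds over $R$ when $a$ is
restricted to $J_z$. Comparing Weierstrass degrees for $i=1$ and $i=m$, we see that $G_R\otimes\kappa$ has finite height
$h\ge 1$, and that $\#(J_z\cap M_1)=q^h$ and $\#J_z=q^{mh}$. Thus $J_z$ is free of rank $h$ over $\cO/\varpi^m\cO$.

Choose a basis $a_1,\dots,a_h$ of $J_z$ and an isomorphism $\iota\colon\mathbb{G}_h\otimes\kappa\to G_R\otimes\kappa$.
Then $(G_R,\iota,\phi_z)$ is a deformation of $\mathbb{G}_h$ of level $m$. Let
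\[
 f\colon A_{h,m}\longrightarrow R
\]
be its classifying map. As $g$ acts trivially on $A_0$, $\kappa$ and $J_z$, it fixes this triple. Hence $g\circ f=f$.

The elements $a_1,\dots,a_h$ extend to a basis of $M_m$. By Theorem \ref{thm:Drinfeld},
$\phi(a_1),\dots,\phi(a_h)$ is a regular sequence with regular quotient in $A_m$, and therefore also in $R$.
Up to units, this sequence is the image under $f$ of a regular system of parameters of $A_{h,m}$.
So $f$ is flat with regular closed fiber. By (A), it induces an isomorphism $\Psi^k(A_{h,m})\cong\Psi^k(R)$,
and the lemma follows from $g\circ f=f$.
\end{proof}

\begin{prop}\label{prop:key}
For $m\ge 1$ and $k<d-1$, we have $H^k_{m+1}[\chi_m]=0$.
\end{prop}

\begin{proof}
Put $\Lambda'=\Z_\ell[\mu_p]/(\ell^n)$, which is finite and free over $\Lambda$, and let $\rho\colon X_{m+1}\to X_1$ be the
projection. The group $\Gamma_m\subset K_1/K_{m+1}$ acts on the locally constant sheaf $\rho_{\eta*}\Lambda'$.
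Let $\cL$ be the $\chi_m$-eigensheaf. As $p$ is invertible in $\Lambda'$, it is a direct summand, and
$H^k(X_{1,\bar\eta},\cL)$ is the $\chi_m$-eigenspace of $H^k(X_{m+1,\bar\eta},\Lambda')$.
It suffices to show that this group vanishes for every $n$.

Let $e_1,\dots,e_d$ be the standard basis of $M_1\cong\F_q^d$, and put $t=\phi(e_1)\in A_1$. Comparing the coefficients
of $T$ in \eqref{eq:level} for $i=1$ shows that $t$ divides $\varpi$. By Proposition \ref{prop:vanishing}, we only have to
prove that $(R\psi_{X_1}\cL)_{\bar y}=0$ for an algebraically closed geometric point $\bar y$ over any point $y\neq x_1$
at which $t$ vanishes.

The subspace $J_y\subset M_1$ contains $e_1$. It is a proper subspace, because $\phi(M_1)$ generates the maximal ideal of
$A_1$. So there is an index $i$ with $1\le i<d$ such that $e_1,\dots,e_i\in J_y$ and $e_{i+1}\notin J_y$.
Choose a linear form $\alpha\colon M_1\to\F_q$ which vanishes on $J_y$ and satisfies $\theta(\alpha(e_{i+1}))\neq 1$.
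The matrix of $a\mapsto\alpha(a)e_i$ is strictly upper triangular. Lift it to a strictly upper triangular matrix $N$
over $\cO$, and put $g=1+\varpi^mN\in U_m$. Then
\[
 \chi_m(g)=\theta\bigl(\alpha(e_{i+1})\bigr)\neq 1,\qquad ga=a+\alpha(\varpi^ma)e_i\quad(a\in M_{m+1}).
\]

Let $z\in X_{m+1}$ lie over $y$. Since $J_z\cap M_1=J_y$, we have $e_i\in J_z$ and $\varpi^mJ_z\subset J_y$.
So $g$ acts trivially on $M_{m+1}/J_z$ and on $J_z$. As $\rho$ is finite, for every $r$ we have
\[
 (R^r\psi_{X_1}\rho_{\eta*}\Lambda')_{\bar y}=\bigoplus_{\bar z\mapsto\bar y}(R^r\psi_{X_{m+1}}\Lambda)_{\bar z}\otimes_\Lambda\Lambda',
\]
and by Lemma \ref{lem:trivial} the element $g$ acts trivially on this module. But on the direct summand
$(R^r\psi_{X_1}\cL)_{\bar y}$ it acts by $\chi_m(g)$. The element $\chi_m(g)-1$ divides $p$, so it is a unit of $\Lambda'$.
Hence the summand is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
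By Proposition \ref{prop:standard}, $H^k_{\LT}$ is admissible, and it is zero for $k>d-1$. Let $k<d-1$.
By Proposition \ref{prop:standard} ii) and Proposition \ref{prop:key}, $H^k_{\LT}[\chi_m]=0$ for all $m\ge 1$.
By exactness, $\pi[\chi_m]=0$ for every subquotient $\pi$ of $H^k_{\LT}$ and all $m\ge 1$.
By Lemma \ref{lem:rep}, $\pi$ is neither generic nor supercuspidal.
\end{proof}

\end{document}
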